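\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathfrak F}
\newcommand{\T}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\Hh}{\widehat H}
\newcommand{\ta}{\theta_\alpha}
\newcommand{\br}[1]{\langle #1\rangle}

\title{\bf\textsc{Optimal convergence of the perimeter cascade in critical Boltzmann maps decorated by a rigid $O(n)$ loop model}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the perimeters of the nested loops in the non-generic critical rigid $O(n)$ model on bipartite maps, for $n\in(0,2]$ and arbitrary face weights. We give a necessary and sufficient condition for their convergence to the $\alpha$-stable cascade of Chen, Curien and Maillard. It always holds if $n=2$ or if the face degrees are bounded. The convergence takes place in $\ell^\theta$ exactly when
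\[\theta>\min(2,2\alpha-1),\]
and in the two cases just mentioned we determine all the symmetric sequence spaces in which it holds. The main tool is a closed formula for the mean number of loops of a given length. We also obtain the joint limit of the volume and a law of large numbers for the loop counts at all smaller scales. For $n=2$ this proves a conjecture of Kammerer.
\end{abstract}

\section{Introduction}

Chen, Curien and Maillard \cite[Theorem 1]{CCM} proved that, in a non-generic critical $O(n)$-decorated quadrangulation with $n\in(0,2)$, the rescaled perimeters of the nested loops converge in $\ell^\infty$ to a multiplicative cascade. Here we determine for which rigid loop models this convergence holds, and in which topologies. We begin with the setting, which is that of \cite{BBG,Budd}.

\paragraph{The loop model.}
Consider a rooted bipartite planar map whose root face has degree $2p$. A \emph{rigid loop configuration} is a set of disjoint simple cycles of the dual map which avoid the root face, visit only quadrangles, and cross them through opposite edges. Fix $h,n>0$ and a non-negative sequence $\mathbf q=(q_k)_{k\ge1}$. A loop of length $2k$ has weight $nh^{2k}$, an unvisited internal face of degree $2k$ has weight $q_k$, and these weights are multiplied. Let $F_p$ be the total weight. The triple $(\mathbf q,h,n)$ is \emph{non-generic critical} if all the $F_p$ are finite and $F_{p+1}/F_p\to1/h$.

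We fix such a triple with $n\in(0,2]$; there is none with $n>2$, see Appendix~\ref{app}. We write $\P^{(p)}$ for the normalized measure and put
\[
f_p=h^pF_p,\qquad \rho=\frac n2,\qquad b=\frac1\pi\arccos\rho\in[0,\tfrac12).
\]
Throughout, $\alpha$ is one of the two numbers $\frac32\pm b$, and
\[\ta=\min(2,2\alpha-1)=\alpha+\tfrac12-b\in(\alpha,\alpha+1).\]
If $n<2$ and $\mathbf q$ has finite support, then by \cite{BBG} and \cite[Theorem 2]{Budd},
\begin{equation}\label{eq:pure}
f_p\sim Cp^{-\alpha-1/2}\quad\text{for some $C>0$ and one of the two values of $\alpha$.}
\end{equation}
The model of \cite{CCM} is the case where $n<2$ and $q_k=0$ for $k\ne2$.

\paragraph{The two cascades.}
Let $\N^*=\{1,2,\dots\}$ and $\U=\bigcup_{j\ge0}(\N^*)^j$, and write $|u|$ for the generation of $u\in\U$. The root $\varnothing$ stands for the boundary. The children $u1,u2,\dots$ of $u$ stand for the outermost loops inside $u$, by decreasing length. Let $\chi(u)$ be the half-length of the loop $u$, with $\chi(\varnothing)=p$ and $\chi(u)=0$ if there is no such loop.

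Let $\zeta$ be a centered $\alpha$-stable L\'evy process without negative jumps and $\tau$ its hitting time of $-1$. Let $\nu_\alpha$ be the law of the ranked jumps of $\zeta$ before $\tau$, biased by $1/\tau$. The cascade $Z=Z_\alpha$ has $Z(\varnothing)=1$, and the sequences $(Z(ui)/Z(u))_{i\ge1}$, $u\in\U$, are i.i.d.\ with law $\nu_\alpha$. The limit
\begin{equation}\label{eq:W}
W=\lim_{j\to\infty}\sum_{|u|=j}w(Z(u)),\qquad
w(x)=\begin{cases}x^{\ta}&\text{if }n<2,\\ x^2\log(1/x)&\text{if }n=2,\end{cases}
\end{equation}
exists almost surely in $(0,\infty)$. For $n<2$ this is in \cite[Section 4.2]{CCM}. For $n=2$ it is in \cite{ADH}, where $1/(2W)$ is shown to be a standard exponential variable. Our main result is the following.

\begin{theorem}[Convergence with the optimal exponent]\label{th:main}
The following statements are equivalent.
\begin{enumerate}
\item[\rm(i)] The sequence $(f_p)$ is regularly varying with index $-\alpha-\frac12$.
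\item[\rm(ii)] Under $\P^{(p)}$, the finite dimensional marginals of $(\chi(i)/p)_{i\ge1}$ converge to those of $(Z(i))_{i\ge1}$.
\item[\rm(iii)] Under $\P^{(p)}$, $\chi/p$ converges in distribution to $Z$ in $\ell^\theta(\U)$, for every $\theta\in(\ta,\infty]$.
\end{enumerate}
If $n=2$, they hold for every $\mathbf q$. Whenever they hold, we have almost surely
\begin{equation}\label{eq:count}
t^{\ta}\,\#\{u\in\U:Z(u)>t\}\xrightarrow[t\to0]{}\frac{c_n}{\ta}\,W,
\end{equation}
where $c_n=\cot(\pi b)/\pi$ for $n<2$ and $c_2=2/\pi^2$. In particular $Z\notin\ell^{\ta}(\U)$, so the range of $\theta$ in {\rm(iii)} is optimal.
\end{theorem}

One can also describe what happens at the threshold. Identify $\U$ with $\N^*$ by any enumeration. A non-zero Banach space $E$ of real sequences is \emph{symmetric} if, whenever $y\in E$ and $\#\{|x|>t\}\le\#\{|y|>t\}$ for all $t>0$, we have $x\in E$ and $\|x\|_E\le\|y\|_E$. Orlicz and Lorentz spaces are examples. We set $\|x\|_E=\infty$ for $x\notin E$.

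\begin{theorem}[All symmetric topologies]\label{th:sym}
Suppose that $n=2$, or that \eqref{eq:pure} holds. Then $\chi/p$ converges in distribution to $Z$ in a symmetric space $E$ if and only if
\begin{equation}\label{eq:crit}
\big\|(j^{-1/\ta}\one_{j>m})_{j\ge1}\big\|_E\xrightarrow[m\to\infty]{}0 .
\end{equation}
\end{theorem}

\begin{remark}
For $n<2$ and unbounded face degrees, (i) can fail for both values of $\alpha$; see Appendix~\ref{app}. Thus the condition in Theorem~\ref{th:main} cannot be removed. Non-rigid loop models are not treated here.
\end{remark}

\paragraph{A formula for the number of loops.}
For $I\subset\N^*$, let $N(I)$ be the number of loops, of any generation, with half-length in $I$. For $x=-\cos\pi\lambda$ with $\lambda\in(0,1)$ and for $p\ge1$, define after Budd \cite{Budd}
\begin{equation}\label{eq:H}
H_x(p)=\frac1{1+x}\,[z^{2p}]\Big(\frac{1+z}{1-z}\Big)^{\lambda}.
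\end{equation}
By continuity we set $H_1(p)=1$ and $H_{-1}(p)=2\gamma_p/(\pi^2p)$, where
\[\gamma_p=\sum_{j=1}^p\frac2{2j-1}=\log p+O(1).\]
We abbreviate $H_\pm=H_{\pm\rho}$.

\begin{theorem}\label{th:green}
For every non-generic critical triple and all $k\neq p$,
\[
\E^{(p)}[N(\{k\})]=\frac{f_k}{f_p}\cdot\rho\,p\,\frac{pH_+(p)H_-(k)-kH_-(p)H_+(k)}{p^2-k^2}.
\]
\end{theorem}

\paragraph{The volume and the small loops.}
Let $V$ be the number of vertices of the map. Define a sequence $v$ and a measure $\omega$ on $\N^*$ by
\[
v_p=\frac{\Hh(p)}{f_p},\qquad \omega(k)=\rho f_kH_-(k),\qquad\text{where}\quad
\Hh(p)=\begin{cases}H_+(p)&\text{if }n<2,\\1/\gamma_p&\text{if }n=2.\end{cases}
\]

\begin{theorem}[Volume and loops at all scales]\label{th:vol}
Assume {\rm(i)}. Then $V/v_p\to W$ in distribution, jointly with {\rm(iii)}. Moreover, for any sets $I_p\subset\N^*$ such that $v_p\,\omega(I_p)\to\infty$,
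\[\frac{N(I_p)}{\omega(I_p)\,V}\xrightarrow[p\to\infty]{}1\quad\text{in probability.}\]
\end{theorem}

So $\omega(k)$ is the number of loops of length $2k$ per vertex, as soon as the predicted count is large.

\paragraph{Outline of the proofs.}
In Section~\ref{sec:fidi} we treat a fixed generation, and see that the mean matrix of $\chi$ is conjugate to $\rho K$, where $K$ is a Markov kernel which does not depend on the model. In Section~\ref{sec:green} we compute the resolvent of $K$. This controls all generations at once and gives (iii) in Section~\ref{sec:lp}. In Section~\ref{sec:vol}, a martingale inequality bounds the fluctuations of $V$ and $N(I)$ by sums of powers of $\chi$ with exponent just above $\ta$, which yields Theorem~\ref{th:vol}. The optimality statements follow in Section~\ref{sec:opt}. Appendix~\ref{app} checks (i) for $n=2$.

\paragraph{Related works.}
The closest work after \cite{CCM} is by A\"id\'ekon, Da Silva and Hu \cite{ADH}. For quadrangulations, they construct the critical $O(2)$ model, extend the cascade approach to it, and prove the convergence of the volume for all $n\in(0,2]$. Kammerer \cite{Kam} proved (i) for every non-generic critical rigid $O(2)$ model, and conjectured in \cite[Section 1.3]{Kam} that the results on nested loops and on the volume extend to all these models. Theorems~\ref{th:main} and~\ref{th:vol} prove this. To our knowledge, the full range in (iii), Theorems~\ref{th:sym} and~\ref{th:green} and the second part of Theorem~\ref{th:vol} are new even for quadrangulations. In \cite{CCM}, $\ell^\theta$ convergence is proved for finitely many generations only. General invariance principles for branching processes with integer types are developed in \cite{BCR}, under a subcriticality assumption which excludes $n=2$.

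Several ingredients are borrowed. Section~\ref{sec:fidi} follows the scheme of \cite{CCM}. The kernel $K$ and the functions $H_x$ come from Budd's ricocheted random walk \cite{Budd}. A Doob transform of $K$ and an upper barrier are used in \cite{ADH}; for such barriers in branching random walks see \cite{AS,BM}. Our resolvent computation is a known device for kernels with denominator $x+y$, compare \cite{TW}. The martingale bound follows Biggins \cite{Big}, and \eqref{eq:count} is a law of large numbers of the type proved by Nerman \cite{Ner}.

\paragraph{Notation.}
We write $\lesssim$ and $\asymp$ for bounds up to constant factors. We use Karamata's theorems and Potter's bounds \cite[Chapter 1]{BGT} freely. The latter say that a positive regularly varying sequence $a$ with index $\sigma$ satisfies $(r/k)^{\sigma-\varepsilon}\lesssim a_r/a_k\lesssim(r/k)^{\sigma+\varepsilon}$ for $1\le k\le r$ and each $\varepsilon>0$.

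\section{Convergence of a fixed generation}\label{sec:fidi}

The aim of this section is the following proposition.

\begin{proposition}\label{prop:fidi}
Statement {\rm(ii)} implies {\rm(i)}. Statement {\rm(i)} implies that the finite dimensional marginals of $(\chi(u)/p)_{u\in\U}$ converge to those of $Z$.
\end{proposition}

We use the calculation of \cite[Sections 3.2 and 4.1]{CCM}, which is valid for all $\alpha\in(1,2)$. It shows that the point process $(Z(i))_{i\ge1}$ has intensity $\frac\rho\pi\frac{t^{-\alpha-1}}{1+t}\,dt$, so that
\begin{equation}\label{eq:phi}
\phi(\theta):=\E\sum_iZ(i)^\theta=\frac{\rho}{\sin\pi(\theta-\alpha)},\qquad\theta\in(\alpha,\alpha+1).
\end{equation}

\subsection{The gasket and its forest}

The \emph{gasket} is the part of the map outside all loops \cite{BBG}. Under $\P^{(p)}$ it is a Boltzmann map with face weights $\hat q_k=q_k+nh^{2k}F_k$. Given the gasket, each internal face of degree $2k$ is independently a \emph{hole}, that is, the place of an outermost loop, with probability $nh^{2k}F_k/\hat q_k$. Given the holes, the maps inside these loops are independent, with law $\P^{(k)}$ for a loop of length $2k$. If $V_u$ is the number of vertices of the gasket of the map inside $u$, then $V=\sum_uV_u$.

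We recall the coding of the gasket by a forest \cite{MM,JS}, see \cite[Section 2.2]{CCM} and \cite{Cur}. Put $\eta_k=4^{-k}\binom{2k}k\sim(\pi k)^{-1/2}$. There is a smallest $R>0$ such that
\[\mu(0)=1/R,\qquad\mu(k)=\tbinom{2k-1}{k}\hat q_kR^{k-1}\quad(k\ge1)\]
is a probability measure, and the mean of $\mu$ is at most one. Gaskets with a distinguished vertex have total weight $\binom{2p}pR^p$, and $F_{p+1}/F_p\to4R$. In our case $4Rh=1$, so
\[g_p:=\E^{(p)}[V_\varnothing]=\eta_p/f_p,\]
and the holes contribute $\mu^\circ(k):=\rho\eta_kf_k/R$ to $\mu(k)$, $k\ge1$.

Let $\F_p$ be a forest of $p$ independent $\mu$-Galton--Watson trees, and $L_p$ its number of leaves. Mark each vertex with $k\ge1$ children independently with probability $\mu^\circ(k)/\mu(k)$. Let $\mathbf d(\F_p)$ be the multiset of out-degrees of the internal vertices, with their marks. Let $\mathbf d$ be the multiset of half-degrees of the internal faces of the gasket, the holes being marked. The coding states that, for $\Phi\ge0$,
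\begin{equation}\label{eq:coding}
\E^{(p)}[\Phi(V_\varnothing,\mathbf d)]=g_p\,\E\Big[\frac{\Phi(1+L_p,\mathbf d(\F_p))}{1+L_p}\Big].
\end{equation}

The next lemma is a version of the random walk identity \cite[Theorem 2]{CCM} adapted to the weight $1/(1+L_p)$.

\begin{lemma}\label{lem:palm}
For $p,k\ge1$ and $\Phi\ge0$, summing over the internal faces $\mathfrak f$ of the gasket with degree $2k$,
\[
\E^{(p)}\sum_{\mathfrak f}\Phi(\mathbf d\setminus\mathfrak f)=Rg_p\,\mu(k)\frac p{p+k}\,\E[\Phi(\mathbf d(\F_{p+k}))].
\]
If we sum over holes only, $\mu(k)$ is replaced by $\mu^\circ(k)$.
\end{lemma}

\begin{proof}
Let $\mathbf n=(n_j)_{j\ge0}$ satisfy $\sum(1-j)n_j=p$. By the cycle lemma, the probability that $\F_p$ has $n_j$ vertices of out-degree $j$ for every $j$ is
\[P_p(\mathbf n)=p\,\Big(\sum_j n_j-1\Big)!\,\prod_j\frac{\mu(j)^{n_j}}{n_j!}.\]
If $n_k\ge1$, lower $n_k$ by one and raise $n_0$ by one. This is a bijection onto the sequences $\mathbf n'$ with $\sum(1-j)n'_j=p+k$, and
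\[\frac{n_k}{1+n_0}P_p(\mathbf n)=\frac{p}{p+k}\,\frac{\mu(k)}{\mu(0)}\,P_{p+k}(\mathbf n').\]
We conclude by \eqref{eq:coding} and the conditional independence of the marks.
\end{proof}

In particular the mean number of outermost loops of half-length $k$ is
\begin{equation}\label{eq:m}
m(p,k)=\frac{Rg_p\,\mu^\circ(k)}{1+k/p}=\frac{\rho\,\eta_k^2}{1+k/p}\,\frac{g_p}{g_k}=\rho K(p,k)\frac{f_k}{f_p},\qquad K(p,k):=\frac{p\,\eta_p\eta_k}{p+k}.
\end{equation}

\subsection{Scaling limit of the holes}

\begin{proof}[Proof of Proposition~\ref{prop:fidi}]
Put $\Psi(\lambda)=\sum_k\mu(k)e^{-\lambda k}-e^{-\lambda}$. If $\E[x^{L_1}]=e^{-\lambda}$ with $x\in(0,1]$, decomposing the tree at its root gives $1-x=R\Psi(\lambda)$. So $\Psi$ is increasing, and by \eqref{eq:coding},
\begin{equation}\label{eq:laplace}
\frac1{g_p}=\E\Big[\frac1{1+L_p}\Big]=\int_0^1\E[x^{L_1}]^p\,dx=R\int_0^\infty e^{-\lambda p}\,d\Psi(\lambda).
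\end{equation}
This extends $g$ to an increasing function on $(0,\infty)$. Note that (i) means that $g$ is regularly varying with index $\alpha$.

Assume (ii) and let $0<x<y$. By Fatou's lemma,
\[\liminf_{p}\sum_{xp<k<yp}m(p,k)\ge\frac\rho\pi\int_x^y\frac{t^{-\alpha}\,dt}{t(1+t)}.\]
Using \eqref{eq:m} with $g_k\ge g_{xp}$ and letting $y\downarrow x$, we get $\liminf g_p/g_{xp}\ge x^{-\alpha}$ for all $x>0$. Applying this to $\lfloor xp\rfloor$ and $x'>1/x$ in place of $p$ and $x$, and letting $x'\downarrow1/x$, we also get $\liminf g_{xp}/g_p\ge x^\alpha$. This proves (i).

Now assume (i). The Tauberian theorem applied to \eqref{eq:laplace} gives $R\Psi(1/x)\sim1/(\Gamma(1+\alpha)g_x)$. Hence $\mu$ has mean one. Since $\Gamma(1+\alpha)|\Gamma(1-\alpha)|=\pi\alpha/\rho$, \cite[Theorem 8.1.6]{BGT} yields the first equivalence in
\begin{equation}\label{eq:tail}
\mu((x,\infty))\sim\frac{\rho}{\pi\alpha R\,g_x}\sim\mu^\circ((x,\infty)).
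\end{equation}
The second follows from $\mu^\circ(k)=\rho\eta_k^2/(Rg_k)$.

Thus the \L ukasiewicz walk of the forest, with time scaled by $Rg_p$ and space by $p$, converges to $\zeta$, normalized by $\E e^{-\lambda\zeta_1}=\exp(\lambda^\alpha/\Gamma(1+\alpha))$. The hitting time of $-p$ and the ranked jumps before it converge jointly, as in \cite[Section 2.3]{CCM}. By the law of large numbers, a proportion $1/R+o(1)$ of the vertices are leaves. By \eqref{eq:tail}, the mean number of unmarked vertices with more than $\varepsilon p$ children among the first $O(g_p)$ vertices tends to $0$. Therefore $(1+L_p)/g_p$ and the ranked marked out-degrees divided by $p$ converge jointly to $\tau$ and the ranked jumps of $\zeta$ before $\tau$.

With our normalization,
\[\E[1/\tau]=\int_0^\infty e^{-(\Gamma(1+\alpha)\lambda)^{1/\alpha}}d\lambda=1=\E\Big[\frac{g_p}{1+L_p}\Big].\]
So the variables $g_p/(1+L_p)$ are uniformly integrable, and \eqref{eq:coding} gives (ii). Since all $Z(u)$ are positive, the branching property extends this to all finite dimensional marginals, by induction on the generation.
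\end{proof}

\begin{lemma}\label{lem:gen}
Assume {\rm(i)}, and let $\theta\in(\alpha,\alpha+1)$ and $j\ge0$. Then $M_j(p):=\E^{(p)}\sum_{|u|=j}(\chi(u)/p)^\theta$ is finite and tends to $\phi(\theta)^j$. Moreover
\begin{equation}\label{eq:finite}
\inf_{U\subset\U\text{ finite}}\ \limsup_{p\to\infty}\ \E^{(p)}\sum_{|u|\le j,\ u\notin U}(\chi(u)/p)^\theta=0 .
\end{equation}
\end{lemma}

\begin{proof}
We have $M_{j+1}(p)=\sum_km(p,k)(k/p)^\theta M_j(k)$. By \eqref{eq:m}, Potter's bounds and dominated convergence, the weights $m(p,k)(k/p)^\theta$ have a finite sum which tends to $\phi(\theta)$, and each of them tends to $0$. The first claim follows by induction. For \eqref{eq:finite}, subtract the terms with $u\in U$ and apply Fatou's lemma to them.
\end{proof}

\section{A formula for the Green function}\label{sec:green}

In this section we prove Theorem~\ref{th:green} and then add a barrier. Condition (i) is not used.

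\subsection{Proof of Theorem~\ref{th:green}}

For $a\in(0,1)$, expanding Euler's Beta integral gives $\sum_{k\ge0}\frac{(a)_k}{k!\,(p+k)}=\mathrm B(p,1-a)$. This identity and its derivative at $a=\frac12$ read
\begin{equation}\label{eq:harm}
\sum_{k\ge0}K(p,k)=1,\qquad\sum_{k\ge0}K(p,k)\gamma_k=\gamma_p\qquad(\gamma_0=0).
\end{equation}
Under $\P_p$, let $S$ be the Markov chain with kernel $K$, started from $p$ and absorbed at $0$, at time $T_0$. From now on $K$ denotes the restriction to $\N^*$, a contraction of $\ell^\infty(\N^*)$. Note that $K(p,k)/p$ is symmetric. By \eqref{eq:m} and the branching property,
\begin{equation}\label{eq:mto}
\E^{(p)}\sum_{|u|=j,\ \chi(u)\ge1}\Phi(\chi(u_0),\dots,\chi(u_j))=\frac{\rho^j}{f_p}\,\E_p\big[f_{S_j}\Phi(S_0,\dots,S_j);\,j<T_0\big],
\end{equation}
where $u_i$ is the ancestor of $u$ in generation $i$. In particular
\[\E^{(p)}[N(\{k\})]=G(p,k)\frac{f_k}{f_p},\qquad G:=\sum_{j\ge1}\rho^jK^j.\]
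For $|x|<1$ let $\mathcal R_x=(1-xK)^{-1}$. The next lemma is essentially due to Budd \cite{Budd}; we give a direct proof below.

\begin{lemma}\label{lem:H}
For $|x|<1$ we have $\mathcal R_x\eta=H_x$. Consequently $T_0<\infty$ almost surely and $H_+(p)=\E_p[\rho^{T_0-1}]$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:green}]
Let $D$ be the diagonal operator with entries $1/k$. Then $(DK+KD)(p,k)=\eta_p\eta_k/k$, which has rank one. Multiply the identity
\[D(1-xK)-(1+xK)D=-x(DK+KD)\]
by $\mathcal R_{-x}$ on the left and by $\mathcal R_x$ on the right. By Lemma~\ref{lem:H} and the symmetry of $\mathcal R_x(p,k)/p$, the $(p,k)$ entry gives
\[k\mathcal R_x(p,k)-p\mathcal R_{-x}(p,k)=x\,p\,H_{-x}(p)H_x(k).\]
Add $k$ times this equation to $p$ times the same equation for $-x$:
\[(k^2-p^2)\,\mathcal R_x(p,k)=x\,p\,\big(kH_{-x}(p)H_x(k)-pH_x(p)H_{-x}(k)\big).\]
For $k\ne p$ we have $\mathcal R_x(p,k)\uparrow G(p,k)$ as $x\uparrow\rho$, and the theorem follows.
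\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:H}]
Let $[\,\cdot\,]_+$ keep the strictly positive powers of $y$. For $k\ge0$,
\begin{equation}\label{eq:Kgf}
\sum_{p\ge1}K(p,k)y^p=-(1-y)^{-1/2}\big[y^{-k}\sqrt{1-y}\,\big]_+ .
\end{equation}
Indeed, multiply by $t^k$ and sum over $k$. The left side becomes $\frac y2\int_0^1(1-sy)^{-3/2}(1-st)^{-1/2}ds$, and both sides equal $\frac y{y-t}\big(\sqrt{(1-t)/(1-y)}-1\big)$.

Let $x=-\cos\pi\lambda$, and write $(\frac{1+z}{1-z})^{\pm\lambda}=P(z^2)\pm zQ(z^2)$ with $P(y)=\sum_{k\ge0}a_ky^k$. Both $P$ and $Q$ are $O(|1-y|^{-\lambda})$ in the unit disk. So their boundary values are integrable, their Fourier series are their Taylor series, and $(a_k)$ is bounded. Take $z=e^{it}$ with $t\in(0,\pi)$, and $y=z^2$. Then $(\frac{1+z}{1-z})^{\pm\lambda}=e^{\pm i\pi\lambda}(\frac{1+\bar z}{1-\bar z})^{\pm\lambda}$ and $\sqrt{1-y}=-iz\sqrt{1-\bar y}$. Hence
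\[\sqrt{1-y}\,\big(P(y)+xP(\bar y)\big)=\sin(\pi\lambda)\sqrt{1-\bar y}\;Q(\bar y).\]
The right side has no positive frequency. As the coefficients of $\sqrt{1-y}$ are summable, we obtain
\[\sqrt{1-y}\,P(y)-1=-x\sum_{k\ge0}a_k\big[y^{-k}\sqrt{1-y}\,\big]_+ .\]
By \eqref{eq:Kgf}, this says that $a=(1+x)\eta+xKa$ on $\N^*$, that is, $H_x=\mathcal R_x\eta$. Since $\eta_p=K(p,0)$, we get $H_x(p)=\E_p[x^{T_0-1};T_0<\infty]$. Letting $x\uparrow1$ shows that $T_0<\infty$.
\end{proof}

For $n<2$, Darboux's estimate $[z^m](\frac{1+z}{1-z})^\lambda\sim2^\lambda m^{\lambda-1}/\Gamma(\lambda)$ gives
\[H_+(p)\sim\frac{2^{1-2b}\,p^{-b}}{(1+\rho)\Gamma(1-b)},\qquad H_-(p)\sim\frac{2^{2b-1}\,p^{b-1}}{(1-\rho)\Gamma(b)}.\]
The values $H_\pm(p)$ are positive, because $\log\frac{1+z}{1-z}$ has positive odd coefficients and no others. So for all $n\le2$, the sequence $\Hh$ is regularly varying with index $-b$, it satisfies $\Hh(k)\lesssim\Hh(r)$ for $k\ge r$, and
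\begin{equation}\label{eq:vomega}
k\,v_k\,\omega(k)=\rho\,k\,\Hh(k)H_-(k)\longrightarrow c_n .
\end{equation}

\subsection{Adding a barrier}

For $B\ge1$ let $T_B=\inf\{j:S_j>B\}\in\N^*\cup\{\infty\}$. For $1\le r,k\le B$, set $\br r=1+\log(B/r)$ and
\[H^B(r)=\E_r[\rho^{T_0-1};T_B=\infty],\qquad G^B(r,k)=\sum_{j\ge1}\rho^j\,\P_r(S_j=k,\ j<T_B).\]

\begin{lemma}\label{lem:barrier}
Uniformly in $B$ and in $1\le r,k\le B$,
\begin{gather}
H^B(r)=\begin{cases}H_+(r)+O(B^{-b})&\text{if }n<2,\\ (\log(B/r)+O(1))/\gamma_{\lfloor B\rfloor}&\text{if }n=2,\end{cases}\label{eq:HB}\\
|G^B(r,k)-\rho H^B(r)H_-(k)|\lesssim\br r\,\Hh(r)H_-(k)\min(1,k/r).\label{eq:GB}
\end{gather}
In particular $H^B(r)\lesssim\br r\Hh(r)$ and $G^B(r,k)\lesssim\br r\Hh(r)H_-(k)$.
\end{lemma}

\begin{proof}
Write $T=T_B$. By the strong Markov property,
\[H^B(r)=H_+(r)-\E_r[\rho^TH_+(S_T);T<\infty],\]
which gives \eqref{eq:HB} for $n<2$. For $r\le B<k$ we have $K(r,k)/\sum_{i>B}K(r,i)\lesssim B^{1/2}k^{-3/2}$, so $\E_r[\log(S_T/B)\mid T<\infty]=O(1)$. By \eqref{eq:harm} and optional stopping, $\gamma_r=\P_r(T<\infty)(\gamma_{\lfloor B\rfloor}+O(1))$, where the error term is non-negative. This gives \eqref{eq:HB} for $n=2$.

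For all $r,k\ge1$ put $e(r,k)=G(r,k)-\rho H_+(r)H_-(k)$. The strong Markov property also gives, for $r,k\le B$,
\[G^B(r,k)-\rho H^B(r)H_-(k)=e(r,k)-\E_r[\rho^Te(S_T,k);T<\infty].\]
So \eqref{eq:GB} follows once we show that, for all $r,k\ge1$,
\begin{equation}\label{eq:e}
|e(r,k)|\lesssim\Hh(r)H_-(k)\times\begin{cases}k/r&\text{if }k\le r,\\1+\log(k/r)&\text{if }k>r.\end{cases}
\end{equation}
By Theorem~\ref{th:green}, for $k\ne r$,
\[e(r,k)=\rho\,k\,\frac{kH_+(r)H_-(k)-rH_-(r)H_+(k)}{r^2-k^2}.\]

Let $n<2$. The second term in the numerator is of the order of $(r/k)^{2b}$ times the first. As $2b<1$, this gives \eqref{eq:e} for $k\notin(r/2,2r)$. For the other $k$, the bound $K(r,\cdot)\lesssim K(4r,\cdot)$ gives $G(r,k)\lesssim G(4r,k)\lesssim H_+(r)H_-(k)$, which suffices.

Let $n=2$. Then
\begin{equation}\label{eq:e2}
e(r,k)=-\frac{2k}{\pi^2}\,\frac{\gamma_r-\gamma_k}{r^2-k^2}\quad(k\ne r),\qquad e(k,k)\sim-\frac1{\pi^2k}.
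\end{equation}
For the second claim, note that $K(k,\cdot)=(1+O(1/k))K(k+1,\cdot)$ uniformly. The same then holds for $G$, so $e(k,k)=e(k+1,k)+O(\gamma_k/k^2)$. Since $|\gamma_r-\gamma_k|\le|\log(r/k)|$, we get
\[|e(r,k)|\lesssim k\,\frac{1+|\log(r/k)|}{\max(r,k)^2}.\]
Now \eqref{eq:e} follows from $\Hh(r)H_-(k)\asymp\gamma_k/(k\gamma_r)$ and from $\gamma_r/\gamma_k\le1+\log(r/k)$ for $k\le r$.
\end{proof}

\section{Convergence in $\ell^\theta$}\label{sec:lp}

In Sections~\ref{sec:lp}--\ref{sec:opt} we assume (i). Then $v$ is regularly varying with index $\ta$. By \eqref{eq:vomega},
\begin{equation}\label{eq:omega}
\omega(k)\asymp\frac1{kv_k},\qquad\omega([k,\infty))\sim\frac{c_n}{\ta v_k}.
\end{equation}
Fix $A>1$ and take $B=Ap$. From now on constants may depend on $A$. Call $u$ \emph{good} if the labels of $u$ and of all its ancestors lie in $[1,B]$, and let $\Omega_A=\{\max\chi\le Ap\}$ be the event that all loops are good. The sequence $f=\eta/g$ is decreasing. Counting the first crossings of $B$ with \eqref{eq:mto} therefore gives
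\begin{equation}\label{eq:max}
\P^{(p)}(\Omega_A^c)\le f_p^{-1}\,\E_p[f_{S_{T_B}};T_B<\infty]\le f_{\lfloor Ap\rfloor}/f_p\xrightarrow[p\to\infty]{}A^{-\alpha-1/2}.
\end{equation}

\begin{lemma}\label{lem:tail}
For $\theta>\ta$ let $\T_j^\theta(p)=\E^{(p)}\sum_{u\text{ good},\,|u|\ge j}(\chi(u)/p)^\theta$. Then
\[\sup_p\T^\theta_0(p)<\infty\qquad\text{and}\qquad\lim_{j\to\infty}\limsup_{p\to\infty}\T_j^\theta(p)=0.\]
\end{lemma}

\begin{proof}[Proof of the equivalences in Theorem~\ref{th:main}]
Clearly (iii) implies (ii), which implies (i) by Proposition~\ref{prop:fidi}. Assume (i). The $\ell^\theta$ norms decrease with $\theta$, so we may take $\theta\in(\ta,\alpha+1)$. Given $\varepsilon>0$, choose $A$ by \eqref{eq:max}, then $j$ by Lemma~\ref{lem:tail}, then a finite set $U$ by \eqref{eq:finite}, so that
\[\limsup_{p\to\infty}\P^{(p)}\Big(\sum_{u\notin U}(\chi(u)/p)^\theta>\varepsilon\Big)\le\varepsilon.\]
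By Proposition~\ref{prop:fidi} the same bound holds for $Z$. Hence $Z\in\ell^\theta(\U)$ almost surely, and the finite dimensional convergence implies convergence in $\ell^\theta(\U)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
By \eqref{eq:mto} and Lemma~\ref{lem:barrier}, the mean number of good loops of half-length $k$ is
\begin{equation}\label{eq:goodmean}
G^B(p,k)f_k/f_p\lesssim v_p\,\omega(k).
\end{equation}
For $\delta\le A$, the loops with $\chi\le\delta p$ therefore contribute at most a constant times
\[v_p\sum_{k\le\delta p}\omega(k)(k/p)^\theta\lesssim\delta^{(\theta-\ta)/2}.\]
Taking $\delta=A$ proves the first claim.

For the second, it remains to treat the loops with $\chi>\delta p$, for fixed $\delta$. If $\delta p<k\le B$ and $r\le B$, then by symmetry and \eqref{eq:vomega},
\[G^B(r,k)=\frac rk\,G^B(k,r)\lesssim\frac{\br k\Hh(k)}{k\,\Hh(r)}\le\frac{C_\delta}k.\]
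By \eqref{eq:mto} and the Markov property at time $j$, such loops of generation greater than $j$ contribute at most $C'_\delta\,\P_p(T_B>j)$. Now $pK(p,\lfloor xp\rfloor)\to1/(\pi\sqrt x(1+x))$, a probability density whose law is invariant under $x\mapsto1/x$. So $(\log(S_i/p))_{i\le j}$ converges in law to a non-degenerate symmetric random walk. The probability that this walk stays at most $\log A$ for $j$ steps tends to $0$ as $j\to\infty$.
\end{proof}

\section{The volume and the number of loops}\label{sec:vol}

In this section we prove Theorem~\ref{th:vol}. Put $\kappa=\frac12(\frac12-b)>0$, and choose successively
\[
s\in(1,\tfrac76)\text{ with }s\ta<\alpha+1,\qquad
\theta\in(\alpha,\ta)\text{ with }s\theta>\ta,\qquad
\beta\in\big(\max(\tfrac\theta{\ta},\tfrac3{3+\kappa}),1\big).
\]
Then $\beta s>1$, and Potter's bounds give
\begin{equation}\label{eq:potter}
\br r\,v_r/v_p\lesssim\br r\,(v_r/v_p)^\beta\lesssim(r/p)^\theta\qquad(1\le r\le B).
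\end{equation}

\subsection{Fluctuations of additive functionals}

Let $X_u$ be a function, the same for all $u$, of the gasket inside $u$ and of its holes. Put $Y=\sum_{u\text{ good}}X_u$. Assume that $\E^{(r)}\sum_{u\text{ good}}|X_u|<\infty$ for $1\le r\le B$, the barrier $B=Ap$ being kept fixed. Let $y(r)=\E^{(r)}[Y]$ for these $r$ and $y(r)=0$ otherwise, and set
\[Y_j=\sum_{u\text{ good},\,|u|<j}X_u+\sum_{u\text{ good},\,|u|=j}y(\chi(u)).\]

\begin{proposition}\label{prop:conc}
If $|y(r)|\le\Lambda(r/p)^\theta$ for all $r$, then, uniformly in $X$, $\Lambda$, $j$ and $p$,
\[\E^{(p)}|Y-Y_j|^s\lesssim\E^{(p)}\sum_{u\text{ good},\,|u|\ge j}|X_u|^s+\Lambda^s\,\T_j^{s\theta}(p).\]
\end{proposition}

We need moment bounds for one generation. If $\varphi\ge0$ is a function of the out-degree and the mark of a vertex, let $\Sigma_r(\varphi)$ be its sum over $\F_r$, and $\mu(\varphi)$ its mean at a root.

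\begin{lemma}\label{lem:mom}
Uniformly in $r\ge1$ and $\varphi$,
\[\E[\Sigma_r(\varphi)^{s-1}]\lesssim(g_r\,\mu(\varphi))^{s-1},\qquad\E^{(r)}[V_\varnothing^s]\lesssim g_r^s,\qquad\E^{(r)}\Big[\Big(\sum_i\chi(i)^\theta\Big)^s\Big]\lesssim r^{s\theta}.\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:conc}]
The increment $Y_{j+1}-Y_j$ is the sum, over the good $u$ of generation $j$, of
\[D_u=X_u+\sum_iy(\chi(ui))-y(\chi(u)).\]
Given the gaskets of the earlier generations, these variables are independent and centered. The von Bahr--Esseen inequality \cite{BE} states that $\E|\sum\xi_i|^s\le2\sum\E|\xi_i|^s$ for martingale differences $\xi_i$ and $1\le s\le2$. Apply it across the generations, then within each of them. Since $Y_i=Y$ for large $i$, Fatou's lemma gives
\[\E^{(p)}|Y-Y_j|^s\le4\,\E^{(p)}\sum_{u\text{ good},\,|u|\ge j}|D_u|^s.\]
Finally $\E^{(r)}|D_\varnothing|^s\lesssim\E^{(r)}|X_\varnothing|^s+\Lambda^s(r/p)^{s\theta}$ by Lemma~\ref{lem:mom}.
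\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mom}]
We first show that, for $x\ge1$,
\begin{equation}\label{eq:forest}
\mu(\min(\varphi,1))\lesssim1/g_x\quad\Longrightarrow\quad\P(\Sigma_r(\varphi)>1)\lesssim r/x.
\end{equation}
Define $\lambda$ by $e^{-\lambda}=\E e^{-\Sigma_1(\varphi)}$. Decomposing at the root, whose out-degree we call $\xi$, gives
\[\Psi(\lambda)=\mu\big((1-e^{-\varphi})e^{-\lambda\xi}\big)\le\mu(\min(\varphi,1))\lesssim\Psi(1/x).\]
The function $\Psi$ is increasing and regularly varying at $0$ with index $\alpha$. So $\lambda\lesssim1/x$ for large $x$, and then $\P(\Sigma_r(\varphi)>1)\lesssim1-e^{-r\lambda}\lesssim r/x$. For bounded $x$, \eqref{eq:forest} is trivial.

Apply \eqref{eq:forest} to $\varphi/(g_x\mu(\varphi))$, and use $g_x\lesssim g_r(x/r)^2$ for $x\ge r$. This shows that $\Sigma_r(\varphi)/(g_r\mu(\varphi))$ exceeds $t$ with probability $O(t^{-1/2})$, whence the first bound. The second follows from it, since $\E^{(r)}[V_\varnothing^s]=g_r\E[(1+L_r)^{s-1}]$ by \eqref{eq:coding}.

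As $\theta>\alpha$, \eqref{eq:tail} allows us to apply \eqref{eq:forest} to $(\xi/x)^\theta$. This gives $\E[\Sigma_r(\xi^\theta)^{s-1}]\lesssim r^{\theta(s-1)}$. By Lemma~\ref{lem:palm},
\[\E^{(r)}\Big[\Big(\sum_i\chi(i)^\theta\Big)^s\Big]\le\sum_km(r,k)k^\theta\,\E\big[(k^\theta+\Sigma_{r+k}(\xi^\theta))^{s-1}\big]\lesssim\sum_km(r,k)k^\theta(r+k)^{\theta(s-1)}.\]
This is $O(r^{s\theta})$ by Lemma~\ref{lem:gen}, because $\theta$ and $s\theta$ lie in $(\alpha,\alpha+1)$.
\end{proof}

\subsection{The volume}

\begin{proof}[Proof of the first part of Theorem~\ref{th:vol}]
By (iii) and Skorokhod's theorem, we may couple the maps so that $\chi/p\to Z$ almost surely in any given $\ell^{\theta'}(\U)$ with $\ta<\theta'<\infty$. We show that $V/v_p\to W$ in probability.

Take $X_u=V_u$, so that $Y=V$ on $\Omega_A$. Since $f_kg_k=K(k,0)$, \eqref{eq:mto} gives $y(r)=H^B(r)/f_r$. By Lemma~\ref{lem:barrier} and \eqref{eq:potter}, both $y(r)$ and $g_r\lesssim v_r$ are $O(v_p(r/p)^\theta)$. Proposition~\ref{prop:conc} and Lemma~\ref{lem:mom} give
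\begin{equation}\label{eq:volLs}
\E^{(p)}|Y-Y_j|^s\lesssim v_p^s\,\T_j^{s\theta}(p),\qquad\text{and with $j=0$,}\qquad\E^{(p)}[V^s;\Omega_A]\lesssim v_p^s.
\end{equation}

Fix $j$. As $g_r\lesssim r^\theta$, the first sum in $Y_j$ has mean $O(p^\theta)=o(v_p)$ by Lemma~\ref{lem:gen}. By \eqref{eq:finite}, the second sum divided by $v_p$ is approximated in mean by finitely many of its terms. If $r/p\to x\in(0,A)$, then \eqref{eq:HB} gives, both for $n<2$ and for $n=2$,
\[\limsup|y(r)/v_p-w(x)|\le C_A\,x^{\alpha+1/2}.\]
So on the event $\{\sup Z<A\}$, up to an error which tends to $0$ in probability as $p\to\infty$,
\[\Big|\frac{Y_j}{v_p}-\sum_{|u|=j}w(Z(u))\Big|\le C_A\sum_{|u|=j}Z(u)^{\alpha+1/2}.\]
The last sum tends to $0$ almost surely as $j\to\infty$. For $n<2$, its mean is $\rho^j$ by \eqref{eq:phi}. For $n=2$, this follows from \eqref{eq:W} and from $\max_{|u|=j}Z(u)\to0$, which holds since $Z\in\ell^{\theta'}(\U)$. We conclude from \eqref{eq:volLs}, Lemma~\ref{lem:tail} and \eqref{eq:W}, letting $p$, $j$ and $A$ tend to infinity in this order.
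\end{proof}

\begin{remark}
Without the barrier, the same calculation gives $\E^{(p)}[V]=H_+(p)/f_p$. For $n=2$ we thus find that $V\log p/\E^{(p)}[V]\to W$. The arXiv version of \cite{ADH} states this for quadrangulations with the limit $2W$. Our constant comes from \eqref{eq:HB}.
\end{remark}

\subsection{Counting loops}

Since $W>0$, the second part of Theorem~\ref{th:vol} follows from the first part, \eqref{eq:max} and the next bound.

\begin{proposition}\label{prop:count}
Uniformly in $p$ and $I\subset\N^*$,
\[\E^{(p)}\big[|N(I)-\omega(I)V|^s;\,\Omega_A\big]\lesssim(1+v_p\,\omega(I))^{\beta s}.\]
\end{proposition}

\begin{proof}
We have $v_p\,\omega((B,\infty))=O(1)$, so by \eqref{eq:volLs} we may assume that $I\subset[1,B]$. For $r\ge1$ put
\[t_r=v_r\,\omega(I),\qquad J(r)=v_r\sum_{k\in I}\omega(k)\min(1,k/r)^\kappa.\]
We claim that
\begin{equation}\label{eq:J}
J(r)\lesssim t_r^\beta.
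\end{equation}
This is clear if $t_r\le1$. Otherwise, split the sum at $k=xr$ with $x=t_r^{-1/(3+\kappa)}$. By \eqref{eq:omega} and Potter's bounds, $J(r)\lesssim t_rx^\kappa+x^{-3}\le2t_r^\beta$.

Let $N_u=\#\{i:\chi(ui)\in I\}$ and take $X_u=N_u-\omega(I)V_u$. Then $Y=N(I)-\omega(I)V$ on $\Omega_A$, and
\[y(r)=\frac1{f_r}\sum_{k\in I}f_k\big(G^B(r,k)-\rho H^B(r)H_-(k)\big).\]
By \eqref{eq:GB}, \eqref{eq:J} and \eqref{eq:potter},
\begin{equation}\label{eq:y}
|y(r)|\lesssim\br rJ(r)\lesssim\br r\,t_r^\beta\lesssim t_p^\beta(r/p)^\theta .
\end{equation}

It remains to bound the moments of $X_\varnothing$. The sequence $\Hh(k)\sqrt k$ is regularly varying with index $2\kappa$. Hence $g_r=v_r\eta_r/\Hh(r)\lesssim v_rr^{-\kappa}$, so that $\omega(I)g_r\lesssim J(r)$. Next, by \eqref{eq:vomega},
\[g_r\,\mu^\circ(k)\asymp v_r\,\omega(k)\frac{\Hh(k)\sqrt k}{\Hh(r)\sqrt r}\lesssim v_r\,\omega(k)\times\begin{cases}(k/r)^\kappa&\text{if }k\le r,\\(k/r)^{1/2}&\text{if }k>r.\end{cases}\]
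Together with \eqref{eq:m}, and with $g_r\,\mu((r,\infty))=O(1)$, this gives
\[\sum_{k\in I}m(r,k)(1+k/r)^{1/2}\lesssim J(r),\qquad g_r\,\mu^\circ(I)\lesssim1+J(r).\]
In particular $g_{r+k}\,\mu^\circ(I)\lesssim1+t_{r+k}^\beta\lesssim1+t_r^\beta(1+k/r)^3$. Apply Lemma~\ref{lem:palm}, and then Lemma~\ref{lem:mom} to the indicator of the marked vertices with out-degree in $I$. As $3(s-1)\le\frac12$, we obtain
\[\E^{(r)}[N_\varnothing^s]\lesssim\sum_{k\in I}m(r,k)\big(1+g_{r+k}\,\mu^\circ(I)\big)^{s-1}\lesssim\E^{(r)}[N_\varnothing]+t_r^{\beta(s-1)}J(r).\]
Altogether $\E^{(r)}|X_\varnothing|^s\lesssim\E^{(r)}[N_\varnothing]+t_r^{\beta s}$.

By \eqref{eq:goodmean}, $\E^{(p)}\sum_{u\text{ good}}N_u\lesssim t_p$. Now Proposition~\ref{prop:conc} with $j=0$ and \eqref{eq:y} yield
\[\E^{(p)}|Y|^s\lesssim|y(p)|^s+t_p+t_p^{\beta s}\,\T_0^{s\theta}(p)\lesssim(1+t_p)^{\beta s},\]
by Lemma~\ref{lem:tail} and because $\beta s>1$.
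\end{proof}

\section{Optimality of the topology}\label{sec:opt}

We keep the coupling in which $\chi/p\to Z$ uniformly, almost surely, and $V/v_p\to W$ in probability.

\begin{proof}[Proof of \eqref{eq:count}]
Let $t\in(0,1)$ and $N_Z(t)=\#\{u\ne\varnothing:Z(u)>t\}$. Almost surely, $Z$ tends to $0$ at infinity and does not take the value $t$. Hence $N((tp,\infty))\to N_Z(t)$. By \eqref{eq:omega}, $v_p\,\omega((tp,\infty))\to c_nt^{-\ta}/\ta$. Proposition~\ref{prop:count} and Fatou's lemma give
\[\E\Big[\big|t^{\ta}N_Z(t)-\tfrac{c_n}{\ta}W\big|^s;\ \sup Z<A\Big]\lesssim t^{\ta(1-\beta)s}.\]
The right side is summable along $t_i=e^{-\sqrt i}$, and $A$ is arbitrary. So \eqref{eq:count} holds almost surely along this sequence. As $t_{i+1}/t_i\to1$ and $N_Z$ is monotone, it holds as $t\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sym}]
Write $x^*$ for the decreasing rearrangement of $|x|$, and put
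\[z_j=j^{-1/\ta},\qquad[x]=\sup_jx_j^*/z_j=\sup_{t>0}\,t\,\#\{|x|>t\}^{1/\ta}.\]
By \eqref{eq:count}, the ratio $Z_j^*/z_j$ has almost surely a positive and finite limit.

Suppose that the convergence holds in $E$. Since $\chi$ has finite support, $Z$ lies almost surely in the closure of the finitely supported sequences. If $y$ has at most $m$ non-zero terms, then $Z^*_{m+j}\le(Z-y)^*_j$ for all $j$, so $\|Z^*\one_{j>m}\|_E\le\|Z-y\|_E$. Hence $\|Z^*\one_{j>m}\|_E\to0$, which gives \eqref{eq:crit}.

For the converse, we first show that $[\chi/p]$ is tight. By \eqref{eq:pure}, or by Proposition~\ref{prop:two} below if $n=2$, we have $f_k/f_p\lesssim(p/k)^{\alpha+1/2}$ for $k\le p$. With \eqref{eq:omega} this gives $v_p\,\omega([k,\infty))\lesssim(p/k)^{\ta}$. By Proposition~\ref{prop:count},
\[\P^{(p)}\Big(\Omega_A,\ N([k,\infty))>\omega([k,\infty))V+M(p/k)^{\ta}\Big)\lesssim M^{-s}(k/p)^{\ta(1-\beta)s}.\]
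The sum over the powers of two $k\le p$ is $O(M^{-s})$. As $V/v_p$ is tight, so is $\sup_{k\le p}(k/p)^{\ta}N([k,\infty))$, by \eqref{eq:max} and monotonicity in $k$. Since $\max\chi/p$ is also tight, $[\chi/p]$ is tight.

Now let $x,y\ge0$ satisfy $[x],[y]\le M$. Then $(x-y)^*\le\min(\|x-y\|_\infty,2Mz)$. So for every $m$,
\[\|x-y\|_E\le\|x-y\|_\infty\,\|\one_{j\le m}\|_E+2M\,\|z\one_{j>m}\|_E .\]
Take $x=\chi/p$ and $y=Z$. Under \eqref{eq:crit}, it follows that $Z\in E$ and that $\|\chi/p-Z\|_E\to0$ in probability.
\end{proof}

\appendix
\section{The partition function for $n=2$}\label{app}

The following proposition completes the proofs of Theorems~\ref{th:main} and~\ref{th:sym}. Slow variation is Kammerer's theorem \cite[Theorem 1.1]{Kam}. We derive it again from Theorem~\ref{th:green} because we also need the monotonicity.

\begin{proposition}\label{prop:two}
If $n=2$, then $p^2f_p$ is asymptotically equivalent to a positive, non-decreasing, slowly varying sequence.
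\end{proposition}

\begin{proof}
By Euler's formula, $V_\varnothing=p+1+\sum_{k\in\mathbf d}(k-1)$. Take expectations with Lemma~\ref{lem:palm}, write $k-1=(p+k)-(p+1)$, and divide by $(p+1)g_p$. We get
\[\frac1{g_p}=1-\frac{Rp}{p+1}+R\sum_{k\ge1}\frac{p\,\mu(k)}{p+k}.\]
After multiplication by $\eta_p$, this reads
\[f=\eta+Kf+K\sigma,\qquad\sigma_k=\tfrac12h^{-k}(q_k-\one_{k=1}).\]
Only $\sigma_1$ can be negative. Since $f$ is bounded and $T_0<\infty$, iterating gives $f_p=1+\sum_kG(p,k)\sigma_k$.

As $p\to\infty$ we have $f_p\le\eta_p\to0$. By \eqref{eq:e2}, $G(p,k)\to H_-(k)$ and $G(p,k)\lesssim H_-(k)$. Fatou's lemma shows that $\sum_k|\sigma_k|H_-(k)<\infty$, and dominated convergence then gives $1+\sum_k\sigma_kH_-(k)=0$. In particular $\sigma\neq0$, and $f_p=\sum_k\sigma_ke(p,k)$. With $s_k=2k\sigma_k/\pi^2$ we write this as
\[p^2f_p=-\sum_{k\ge1}s_k\,d(p,k),\qquad d(p,k)=-\frac{\pi^2p^2}{2k}\,e(p,k).\]
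By \eqref{eq:e2}, $d(p,\cdot)\ge0$ for large $p$, and
\[d(p,k)=\gamma_p-\gamma_{\min(p,k)}+\varepsilon(p,k),\]
where $\varepsilon$ is bounded and $\varepsilon(p,k)\to0$ as $p\to\infty$ for fixed $k$. Divide by $\gamma_p$ and use $f_p\ge0$ and Fatou's lemma. This shows that $(s_k)$ is summable and that $s_\infty:=-\sum_{k\ge1}s_k\ge0$. By dominated convergence,
\[p^2f_p=M(p)+o(1),\qquad M(p)=s_\infty(\gamma_p-\gamma_1)+\sum_{k\ge2}s_k(\gamma_{\min(p,k)}-\gamma_1).\]
The sequence $M$ is non-decreasing, and it is positive for $p\ge2$ because $\sigma\ne0$. As $M(p)/(\gamma_p-\gamma_1)$ is non-increasing, $M$ is slowly varying.
\end{proof}

\begin{remark}
Let $0<n'<n$. Split the weight $n$ of each loop between two colors, blue with weight $n'$ and red with weight $n-n'$, and erase the red loops together with their interiors. This turns $(\mathbf q,h,n)$ into $(\mathbf q',h,n')$, where $q_k'=q_k+(n-n')h^{2k}F_k$, without changing the $F_p$.

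Taking $n=2$, we obtain for each $n'<2$ a non-generic critical triple for which $f$ has index $-2$, so that (i) fails. On the other hand, a non-generic critical triple with $n>2$ would give one with $n'=2$ and $\sigma_k\ge(\frac n2-1)f_k\gtrsim k^{-2}$ for $k\ge2$. This contradicts the summability of $(s_k)$. Hence $(0,2]$ is the whole range of $n$.
\end{remark}

\end{document}
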